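\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FM}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Fs}{\mathscr F}
\newcommand{\ap}{\mathfrak a}
\newcommand{\ep}{\epsilon}
\newcommand{\modD}{S\textup{-mod}^{\Delta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
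\DeclareMathOperator{\coker}{coker}

\title[Projective Geometry Schur Algebras]{Decomposition Numbers and Ringel Self-Duality of Projective Geometry Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mautner identified the weight spaces of the standard and simple modules for the matroidal Schur algebra of $PG(n-1,q)$ with duals and socles of modular Steinberg representations. He deduced the decomposition numbers when the characteristic divides $q+1$. We find the decomposition numbers in every characteristic prime to $q$, along with the Loewy and Jantzen layers of the standard modules and the dimensions of all extension groups between simple modules. We also prove that the algebra is its own Ringel dual, which gives the characters of its tilting modules.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%

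Fix a power $q$ of a prime $p$ and a field $k$ of prime characteristic $\ell\neq p$. Braden and Mautner~\cite{BM,BMgeom} attached to each matroid a quasi-hereditary algebra modelled on the Schur algebra. Mautner~\cite{Mau} recently gave an extended version by generators and relations. For the projective geometry, the extended algebra $S=S_k(PG(n-1,q))$ has a standard module $\Delta_V$ with simple quotient $L_V$ for each subspace $V\subseteq\FM_q^n$. By~\cite[Theorem 1.1]{Mau}, if $V\subseteq W$, then the weight space $\Delta_V^W$ is the dual of the Steinberg module of $GL(W/V)$ over $k$, and $L_V^W$ is the socle of that Steinberg module.

This describes the modules one weight space at a time, and it leaves two problems open:
\begin{enumerate}
\item How is $\Delta_V$ built from simple $S$-modules? Mautner asks for the multiplicities $[\Delta_V:L_W]$. He computes them when $\ell\mid q+1$, where the socles are trivial modules~\cite[Proposition 4.11]{Mau}.
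\item What is the Ringel dual of $S$? For the original algebras of~\cite{BM} one passes to the dual matroid, but this fails for the extended algebras~\cite[Remark 1.4]{Mau}.
\end{enumerate}
We solve both problems for all $n$, $q$ and $\ell\neq p$.

Write $[a]=1+q+\dots+q^{a-1}$, and let $e\geq2$ be the least positive integer with $\ell\mid[e]$. We say that $W$ has \emph{level $i$ over $V$} if $V\subseteq W$ and $\dim W/V=ei$. Put
\[ h_i=\prod_{1\leq a<ei,\ e\nmid a}(q^a-1). \]
Our main result, proved in Section~\ref{sec-standard}, is the following.

\begin{theorem}\label{thm-main}
Let $V$ and $W$ be subspaces of $\FM_q^n$.
\begin{enumerate}
\item The decomposition numbers of $S$ are
\[ [\Delta_V:L_W]=\begin{cases} q^{e\binom i2}\,h_i&\text{if $W$ has level $i$ over $V$},\\ 0&\text{if $V\not\subseteq W$ or $e\nmid\dim W/V$}.\end{cases} \]
\item The layer $\rad^i\Delta_V/\rad^{i+1}\Delta_V$ consists of exactly the composition factors of level $i$ over $V$. The radical and socle series of $\Delta_V$ coincide.
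\item We have $\dim\Hom_S(\Delta_W,\Delta_V)=[\Delta_V:L_W]$, and every non-zero map $\Delta_W\to\Delta_V$ is injective.
\end{enumerate}
\end{theorem}

For $e=2$, part (1) is Mautner's formula, with his index $i$ read as half the codimension.

After fixing notation in Section~\ref{sec-background}, we diagonalize in Section~\ref{sec-smith} the integral bilinear form on each weight space of a standard module. For projective geometries this refines the determinant formula of Brylawski--Varchenko~\cite{BV}. Given a composition $\alpha=(\alpha_1,\dots,\alpha_r)\models m$, let $J(\alpha)$ be the set of $j\in\{1,\dots,m-1\}$ that are not partial sums of $\alpha$, and put
\[ c_\alpha=c_\alpha(q)=\prod_{j\in J(\alpha)}(q^j-1),\qquad [\alpha]!=[\alpha_1]!\cdots[\alpha_r]!,\qquad \alpha!=\alpha_1!\cdots\alpha_r!, \]
where $[a]!=[1][2]\cdots[a]$. Let $\nu$ be the $\ell$-adic valuation.

\begin{theorem}\label{thm-jantzen}
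Let $V\subseteq W$ and $m=\dim W/V$.
\begin{enumerate}
\item The Gram matrix of the integral form on $\Delta_V^W$ is equivalent over $\Z$ to the diagonal matrix with $c_\alpha$ entries $q^{m\dim V}[\alpha]!$ for each $\alpha\models m$. In particular, $\dim L_V^W$ is the sum of $c_\alpha$ over the $\alpha\models m$ whose parts are all less than $e$.
\item Every layer $\gr^j\Delta_V$ of the Jantzen filtration is a semisimple $S$-module. If $m=ei$, then
\[ \sum_{j\geq0}[\gr^j\Delta_V:L_W]\,v^j=h_i\,v^{i\nu([e])}\sum_{\beta\models i}c_\beta(q^e)\,v^{\nu(\beta!)}. \]
\end{enumerate}
\end{theorem}

Part (1) combines an eigenvalue computation of Gow~\cite{Gow} with the classical decomposition of a module for the mirabolic subgroup~\cite{James}. Andrews~\cite{Andrews} has used the same decomposition, with the same numbers $c_\alpha$, to construct bases of unipotent Specht modules. Brundan, Dipper and Kleshchev~\cite{BDK} express the dimensions of simple $kGL_m(\FM_q)$-modules through weight multiplicities for quantum $GL_m$, so we claim no novelty for the dimension of the socle by itself. The Steinberg module as a module for the \emph{group} is analysed in~\cite{Gow,Sze,Geck}. Those results concern a single weight space and do not address the action of $S$.

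In Section~\ref{sec-bgg} we resolve the simple modules by standard modules, in the manner of Bernstein--Gelfand--Gelfand.

\begin{theorem}\label{thm-bgg}
For each $V$ there is a finite exact sequence of $S$-modules
\[ \cdots\to B_2\to B_1\to B_0\to L_V\to0,\qquad B_i=\bigoplus_{W\text{ of level $i$ over }V}\Delta_W^{\oplus h_i}. \]
Moreover,
\[ \sum_{j\geq0}\dim\Ext^j_S(L_V,L_{V'})\,t^j=\sum_{(W,a,b)}h_ah_b\,t^{a+b}, \]
where the sum is over all triples such that $W$ has level $a$ over $V$ and level $b$ over $V'$.
\end{theorem}

Finally, Section~\ref{sec-ringel} treats the second problem. Let $\modD$ be the category of $S$-modules with a standard filtration, and let $T_V$ be the indecomposable tilting module of highest weight $V$. Write $V^\perp$ for the orthogonal of $V$ under the dot product on $\FM_q^n$.

\begin{theorem}\label{thm-ringel}
There is a contravariant equivalence of exact categories $\DD:\modD\to\modD$ with $\DD\Delta_V\cong\Delta_{V^\perp}$. Consequently $S$ is its own Ringel dual, and
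\[ (T_V:\Delta_W)=[\Delta_V:L_W]\quad\text{for all $V,W$}. \]
\end{theorem}

This parallels Donkin's theorem~\cite{Donkin} that the Schur algebra $S_k(n,n)$ is Ringel self-dual. We deduce self-duality from a duality on standardly filtered modules, as Soergel~\cite{Soergel} does for category $\cO$. To construct $\DD$, we view these modules as flat connections for a version of the Wess--Zumino calculus~\cite{WZ} on the lattice of subspaces.

%%%%%%%%%%%%%%%%%%%
\section{Projective geometry background}\label{sec-background}
%%%%%%%%%%%%%%%%%%%

Write $V\lessdot W$ if $V$ is a hyperplane of $W$. Consider the quiver whose vertices are the subspaces of $\FM_q^n$, with idempotents $1_V$, and with arrows $x_{WV}=1_Wx_{WV}1_V$ and $y_{VW}=1_Vy_{VW}1_W$ for $V\lessdot W$. The algebra $S$ is its path algebra over $k$ modulo the relations
\[ \sum_{U\lessdot V\lessdot W}x_{WV}x_{VU}=0=\sum_{U\lessdot V\lessdot W}y_{UV}y_{VW} \tag{FS} \]
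for each pair $U\subset W$ with $\dim W/U=2$, and
\[ y_{VW}x_{WV'}=\begin{cases}q^{\dim V}1_V&\text{if }V=V',\\ -x_{V,V\cap V'}\,y_{V\cap V',V'}&\text{if }V\neq V'\end{cases} \tag{$\wedge$} \]
for $V,V'\lessdot W$. Modules over $S$ and its subalgebras are finite-dimensional left modules, and $X^V=1_VX$ is the $V$-weight space of $X$.

Let $R=\bigoplus_Vk1_V$. Let $A$ be the subalgebra generated by $R$ and the $x$'s, and $A^-$ the one generated by $R$ and the $y$'s. Write $k_V$ for the one-dimensional module of weight $V$ over either subalgebra. We use the following results of~\cite[Sections 7--9]{Mau}.

\begin{itemize}
\item[(S1)] Each of $A$ and $A^-$ is presented by its half of (FS), and multiplication $A\otimes_RA^-\to S$ is bijective.
\item[(S2)] The algebra $S$ is quasi-hereditary for reverse inclusion. Its standard modules are $\Delta_V=S\otimes_{A^-}k_V$, and $\Delta_V\cong A1_V$ over $A$. The $L_V$ are absolutely simple. Reversal of paths gives a duality on $S$-modules that fixes each $L_V$ and sends $\Delta_V$ to $\nabla_V=\Hom_A(S,k_V)$.
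\item[(S3)] The module $\Delta_V$ is defined over $\Z$. It has an integral contravariant form for which distinct weight spaces are orthogonal, and $L_V$ is the quotient by the radical of this form over $k$. If $m=\dim W/V$, then the lattice in $\Delta_V^W$ is generated by the complete flags in $W/V$, subject to (FS). Two flags in relative position $w\in\mathfrak S_m$, of length $l(w)$, pair to
\[ (-1)^{l(w)}q^{m\dim V+\binom m2-l(w)}. \]
\end{itemize}

The $j$th term of the Jantzen filtration of $\Delta_V$ is spanned by the images of the lattice vectors all of whose pairings lie in $\ell^j\Z$. As usual, $\ell^{-j}$ times the form induces a non-degenerate contravariant form on the $j$th layer $\gr^j\Delta_V$, so this layer is self-dual. The dimension of $(\gr^j\Delta_V)^W$ is the number of entries of valuation $j$ in any diagonal matrix equivalent to the Gram matrix on $\Delta_V^W$.

%%%%%%%%%%%%%%%%%%%
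\section{Elementary divisors of flag space}\label{sec-smith}
%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm-jantzen}(1). Let $G=GL_m(\FM_q)$, let $N\subset G$ be the upper unitriangular group, and let $\ep_1,\dots,\ep_m$ be the standard basis of $\FM_q^m$. For independent vectors $v_1,\dots,v_j$, write $(v_1|\cdots|v_j)$ for the flag whose $i$th subspace is spanned by $v_1,\dots,v_i$.

\subsection{The Steinberg lattice}
Let $\Fl_m$ be the free abelian group on the complete flags in $\FM_q^m$, with the form $(\ ,\ )$ that makes the flags orthonormal. Let $\tau_w\in\End(\Fl_m)$ send a flag to the sum of the flags in relative position $w$ to it. These are the standard basis elements of the Iwahori--Hecke algebra. In particular, the $\tau_s$ for simple reflections $s$ satisfy the braid relations, and $\tau_w$ is a product of $l(w)$ of them.

The relations (FS) span $\sum_s\im(1+\tau_s)$. Let $\pr:\Fl_m\to\Fs_m$ be the quotient by this subgroup. The dual lattice of the flag space $\Fs_m$ is the Steinberg lattice $\St_m=\bigcap_s\ker(1+\tau_s)\subseteq\Fl_m$. Put
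\[ F_w=(\ep_{w(1)}|\cdots|\ep_{w(m)}),\qquad F=(\ep_m|\cdots|\ep_1),\qquad \ap=\sum_{w\in\mathfrak S_m}(-1)^{\binom m2-l(w)}F_w. \]
Then $\{u\ap\}_{u\in N}$ is, up to sign, Steinberg's basis of $\St_m$, and $\{uF\}_{u\in N}$ is the dual basis of $\Fs_m$; see~\cite[Lemma 4.5]{Mau}.

The form in (S3) for $V=0$ defines a $G$-map $\theta:\Fs_m\to\St_m$ with
\[ \theta\circ\pr=\sum_w(-1)^{l(w)}q^{\binom m2-l(w)}\tau_w. \]
Since $\tau_w$ acts on $\St_m$ by $(-1)^{l(w)}$, we obtain
\begin{equation}\label{eq-inverse}
\theta(\pr f)=[m]!\,f\qquad\text{for all }f\in\St_m.
\end{equation}

\subsection{Characters of the unitriangular group}
Let $\cO=\Z[1/p,\zeta]$, where $\zeta$ is a primitive $p$th root of unity, and fix a non-trivial additive character $\psi:\FM_q\to\cO^\times$. For $\alpha\models m$, define a character of $N$ and the corresponding idempotent by
\[ \psi_\alpha(u)=\psi\Big(\sum_{j\in J(\alpha)}u_{j,j+1}\Big),\qquad \pi_\alpha=\frac1{|N|}\sum_{u\in N}\psi_\alpha(u)^{-1}u. \]
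The composition $\alpha$ cuts $\{1,\dots,m\}$ into consecutive \emph{blocks} of sizes $\alpha_1,\alpha_2,\dots$. Thus $j\in J(\alpha)$ exactly when $j$ and $j+1$ lie in the same block.

The next lemma is classical (see~\cite[Theorem 9.11]{James} and~\cite{Andrews}). We recall the proof because we need it over $\cO$.

\begin{lemma}\label{lem-mirabolic}
Every $\cO G$-module $X$ is isomorphic over $\cO$ to $\bigoplus_{\alpha\models m}(\pi_\alpha X)^{\oplus c_\alpha}$.
\end{lemma}

\begin{proof}
Let $M_m\subseteq G$ be the group of matrices with last row $(0,\dots,0,1)$. We prove the statement for all $\cO M_m$-modules by induction, the case $m\leq1$ being clear. Write $M_m=GL_{m-1}(\FM_q)\ltimes Y$, where $Y\cong\FM_q^{m-1}$ is the last column. Then $X$ is the direct sum of its $Y$-eigenspaces $X^\chi$. The group $GL_{m-1}(\FM_q)$ permutes the non-trivial characters of $Y$ transitively, and the stabilizer of $\chi_0:u\mapsto\psi(u_{m-1,m})$ is $M_{m-1}$. Hence
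\[ X\cong X^Y\oplus(X^{\chi_0})^{\oplus(q^{m-1}-1)}. \]
Apply the induction hypothesis to the $M_{m-1}$-modules $X^Y$ and $X^{\chi_0}$. They account for the $\alpha$ with $m-1\notin J(\alpha)$ and with $m-1\in J(\alpha)$, respectively.
\end{proof}

Both $\Fs_m\otimes\cO$ and $\St_m\otimes\cO$ are regular representations of $N$. Their images under $\pi_\alpha$ are therefore free of rank one, on $\pi_\alpha F$ and $\pi_\alpha\ap$. The character sum in the next proof is due to Gow~\cite[Section 3]{Gow}.

\begin{lemma}\label{lem-eigen}
We have $\theta(\pi_\alpha F)=[\alpha]!\,\pi_\alpha\ap$.
\end{lemma}

\begin{proof}
Let $N_w$ be the stabilizer of $F_w$ in $N$. It consists of the $u$ with $u_{ij}=0$ whenever $i<j$ and $w^{-1}(i)>w^{-1}(j)$, so $|N_w|=q^{\binom m2-l(w)}$. The $F_w$ lie in distinct $N$-orbits, so $(\ap,u\ap)$ is the number of $w$ with $u\in N_w$. By the duality of the bases, $\pr\ap=\sum_u(\ap,u\ap)\,uF$. Therefore
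\[ \pr(\pi_\alpha\ap)=\Big(\sum_w\sum_{u\in N_w}\psi_\alpha(u)\Big)\pi_\alpha F. \]
The inner sum equals $|N_w|$ if $w^{-1}$ is decreasing on every block of $\alpha$, and vanishes otherwise. After reversing the values of $w^{-1}$, the double sum counts by inversions the permutations that increase on every block. It is thus the $q$-multinomial coefficient $[m]!/[\alpha]!$. Now apply $\theta$, use~\eqref{eq-inverse}, and cancel this non-zero integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jantzen}(1)]
By (S3) we may assume that $V=0$. By~\eqref{eq-inverse}, $\coker\theta$ is a finite group killed by $[m]!$, so its order is prime to $p$. Lemmas~\ref{lem-mirabolic} and~\ref{lem-eigen} give
\[ (\coker\theta)\otimes\cO\cong\bigoplus_{\alpha\models m}(\cO/[\alpha]!\,\cO)^{\oplus c_\alpha}. \]
The ring $\cO$ is free of finite rank over $\Z[1/p]$, so the structure theorem for finite abelian groups gives $\coker\theta\cong\bigoplus_\alpha(\Z/[\alpha]!\,\Z)^{\oplus c_\alpha}$. Also
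\begin{equation}\label{eq-total}
\sum_{\alpha\models m}c_\alpha(q)=\prod_{j=1}^{m-1}\big(1+(q^j-1)\big)=q^{\binom m2}.
\end{equation}
The two matrices in the theorem thus have the same size and isomorphic cokernels, so they are equivalent. The last assertion holds because $\ell\nmid[\alpha]!$ exactly when all parts of $\alpha$ are less than $e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Resolutions of simple modules}\label{sec-bgg}
%%%%%%%%%%%%%%%%%%%

For an $A$-module $X$ and a subspace $W$, let
\[ C_j(W,X)=\bigoplus_{U\subseteq W,\ \dim W/U=j}X^U,\qquad d=\sum_{U\lessdot U'\subseteq W}x_{U'U}:C_j\to C_{j-1}. \]
By (FS) this is a complex, and it depends exactly on $X$. Denote its homology by $H_j(W,X)$. Note that $H_0(W,X)$ is the $W$-weight space of the head of $X$ as an $A$-module.

\subsection{Homology of standard and simple modules}
When $e=2$, the complex $C(W,L_V)$ is the incidence complex of a projective space, whose homology is known; see~\cite{SS}. The following computation treats all $e$.

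\begin{proposition}\label{prop-homology}
Let $V$ and $W$ be subspaces of $\FM_q^n$.
\begin{enumerate}
\item $H_j(W,\Delta_V)$ is $k$ if $W=V$ and $j=0$, and is zero otherwise.
\item $H_j(W,L_V)$ has dimension $h_j$ if $W$ has level $j$ over $V$, and is zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are clear unless $V\subsetneq W$. Since $q$ is invertible in $k$, (S3) shows that both complexes depend only on $W/V$. So assume that $V=0$ and $W=\FM_q^m$ with $m\geq1$. We may enlarge $k$ to make it an $\cO$-algebra. Both complexes are complexes of $kG$-modules, so by Lemma~\ref{lem-mirabolic} it is enough to compute their homology after applying $\pi_\alpha$.

For $I\subseteq\{1,\dots,m\}$, let $V_I$ be the span of the $\ep_i$ with $i\in I$. Let $F_I$ be the flag in $V_I$ obtained by listing these vectors in decreasing order of $i$. The $V_I$ represent the $N$-orbits of subspaces of $W$. Hence, for $X=\Delta_0$ or $L_0$,
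\begin{equation}\label{eq-induced}
C(W,X)=\bigoplus_I\operatorname{Ind}_{N^I}^NX^{V_I},
\end{equation}
where $N^I$ is the stabilizer of $V_I$ in $N$. The group $N^I$ maps onto the unitriangular group of $V_I$, with kernel
\[ N_I=\{u\in N\mid u\ep_i=\ep_i\text{ for all }i\in I\}. \]

\medskip

We first take $X=\Delta_0$. The $I$th summand of~\eqref{eq-induced} is then the permutation module $k[N/N_I]$, generated by $F_I$. Its image under $\pi_\alpha$ is spanned by $f_I=\pi_\alpha F_I$, and $f_I\neq0$ exactly when $\psi_\alpha$ is trivial on $N_I$. This happens if and only if every $i\notin I$ is the first element of its block. We call such an $I$ \emph{admissible}. We claim that for admissible $I$,
\begin{equation}\label{eq-koszul}
df_I=\sum_{i\notin I}(-1)^{\#\{a\in I\mid a<i\}}\,q^{i-1}f_{I\cup\{i\}}.
\end{equation}

Indeed, let $i\notin I$. Since $i-1\notin J(\alpha)$, we have $\pi_\alpha u=\pi_\alpha$ for every $u\in N$ that fixes all basis vectors other than $\ep_i$. Each subspace covering $V_I$ is spanned over $V_I$ by a unique vector of the form $\ep_i+\sum_{a<i,\,a\notin I}t_a\ep_a$ with $i\notin I$. It follows that
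\[ df_I=\sum_{i\notin I}q^{\#\{a\notin I\mid a<i\}}\,\pi_\alpha(F_I|\ep_i). \]
For $a\in I$ with $a<i$, relation (FS) reads
\[ (\cdots|\ep_a|\ep_i|\cdots)=-\sum_{t\in\FM_q}(\cdots|\ep_i+t\ep_a|\ep_a|\cdots). \]
After applying $\pi_\alpha$, moving $\ep_i$ to the left past $\ep_a$ therefore contributes a factor $-q$. Moving it past all such $\ep_a$ turns $(F_I|\ep_i)$ into $F_{I\cup\{i\}}$, and~\eqref{eq-koszul} follows.

Now let $i$ be the first element of some block. The $f_I$ with $i\in I$ span a subcomplex. By~\eqref{eq-koszul}, the component of $d$ from the span of the other $f_I$ to this subcomplex is bijective. So $\pi_\alpha C(W,\Delta_0)$ is the cone of an isomorphism and is exact. This proves (1).

\medskip

Next take $X=L_0$, so that $\pi_\alpha C(W,L_0)$ is a quotient of the complex just described. Let $I$ be admissible, and let $\alpha^I\models|I|$ list the sizes of the non-empty intersections of $I$ with the blocks. These intersections are intervals, so $\psi_\alpha$ restricts on $N^I$ to the pullback of the character $\psi_{\alpha^I}$ of the unitriangular group of $V_I$. By Frobenius reciprocity, the image under $\pi_\alpha$ of the $I$th summand of~\eqref{eq-induced} is isomorphic to $\pi_{\alpha^I}L_0^{V_I}$. By Lemma~\ref{lem-eigen}, this is non-zero exactly when $\ell\nmid[\alpha^I]!$.

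Thus $\pi_\alpha C(W,L_0)$ has as a basis the images of the $f_I$ for which $I$ is admissible and meets every block in fewer than $e$ elements. There are three cases.
\begin{itemize}
\item If some part of $\alpha$ exceeds $e$, there is no such $I$.
\item If some part is less than $e$, let $i$ be the first element of that block. The condition on $I$ does not depend on whether $i\in I$. So the complex is again the cone of an isomorphism.
\item If $\alpha=(e,\dots,e)$ with $j$ parts, then $I$ must omit the first element of every block. The complex is one-dimensional and lies in degree $j$.
\end{itemize}
In the last case $c_\alpha=h_j$, so (2) follows from Lemma~\ref{lem-mirabolic}.
\end{proof}

\begin{corollary}\label{cor-ext}
The space $\Ext^j_S(\Delta_W,L_V)$ has dimension $h_j$ if $W$ has level $j$ over $V$, and is zero otherwise.
\end{corollary}

\begin{proof}
The functors $H_j(W,-)^*$ form a contravariant $\delta$-functor on $A$-modules, equal to $\Hom_A(-,k_W)$ in degree zero. By Proposition~\ref{prop-homology}(1), they vanish on projectives for $j>0$. Hence $H_j(W,X)^*\cong\Ext_A^j(X,k_W)$. By (S1), $S$ is projective as a left $A$-module. Using the duality in (S2), we get
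\[ \Ext^j_S(\Delta_W,L_V)\cong\Ext^j_S(L_V,\nabla_W)\cong\Ext^j_A(L_V,k_W)\cong H_j(W,L_V)^*.\qedhere \]
\end{proof}

\subsection{Resolutions and extension groups}
Corollary~\ref{cor-ext} shows that $S$ has an abstract Kazhdan--Lusztig theory in the sense of Cline, Parshall and Scott~\cite{CPS}. The second half of the next proof is their parity argument.

\begin{proof}[Proof of Theorem~\ref{thm-bgg}]
We construct $S$-modules $Z_i$, beginning with $Z_0=L_V$, such that
\[ H_j(W,Z_i)\cong H_{i+j}(W,L_V)\quad\text{for all $W$ and all $j\geq0$}. \]
Suppose that $Z_i$ is given. By the case $j=0$ and Proposition~\ref{prop-homology}(2), $Z_i$ is generated over $A$ by its weight spaces $Z_i^W$ with $W$ of level $i$ over $V$. So $Z_i$ has no weights of smaller dimension. Each such $Z_i^W$ is therefore killed by the $y$'s, and it equals $H_0(W,Z_i)$, which has dimension $h_i$. This gives a surjection
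\[ B_i=\bigoplus_W\Delta_W\otimes Z_i^W\to Z_i \]
that is bijective on $H_0$. Let $Z_{i+1}$ be its kernel. Since $B_i$ has no higher homology, the long exact sequence gives $H_j(W,Z_{i+1})\cong H_{j+1}(W,Z_i)$ for all $j\geq0$, as required. We have $Z_i=0$ once $\dim V+ei>n$, and splicing gives the resolution.

The resolution yields a spectral sequence
\[ E_1^{a,b}=\Ext^b_S(B_a,L_{V'})\Rightarrow\Ext_S^{a+b}(L_V,L_{V'}). \]
By Corollary~\ref{cor-ext}, $\dim E_1^{a,b}$ is $h_ah_b$ times the number of $W$ of level $a$ over $V$ and level $b$ over $V'$. All non-zero terms have $e(a-b)=\dim V'-\dim V$, so their total degrees have the same parity. Hence all differentials vanish, and the formula follows.
\end{proof}

\begin{corollary}
The global dimension of $S$ is $2\lfloor n/e\rfloor$. The space $\Ext^1_S(L_V,L_{V'})$ has dimension $(q-1)\cdots(q^{e-1}-1)$ if one of $V,V'$ contains the other with codimension $e$, and is zero otherwise.
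\end{corollary}

\begin{proof}
Levels are at most $\lfloor n/e\rfloor$, and $a=b=\lfloor n/e\rfloor$ occurs for $V=V'=0$. The second statement is the coefficient of $t$ in Theorem~\ref{thm-bgg}.
\end{proof}

%%%%%%%%%%%%%%%%%%%
\section{Structure of standard modules}\label{sec-standard}
%%%%%%%%%%%%%%%%%%%

In this section we prove Theorems~\ref{thm-main} and~\ref{thm-jantzen}(2).

\subsection{Multiplicities}
For a power series $g=\sum_ag_at^a$ over $\mathbb Q[v]$ with $g_0=1$, put
\[ \Phi_m(g)=\sum_{\alpha\models m}c_\alpha\,g_{\alpha_1}g_{\alpha_2}\cdots,\qquad\Phi_0(g)=1. \]

\begin{lemma}\label{lem-product}
We have $\Phi_m(gg')=\sum_{j=0}^m\binom mj_q\Phi_j(g)\Phi_{m-j}(g')$.
\end{lemma}

\begin{proof}
Let $\phi_m=\Phi_m(g)/\prod_{j=1}^m(q^j-1)$ and $\phi(t)=\sum_m\phi_mt^m$. The term of $\phi_m$ indexed by $\alpha$ is $\prod_rg_{\alpha_r}/(q^{\alpha_1+\dots+\alpha_r}-1)$. Removing the last part of $\alpha$ gives
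\[ (q^m-1)\phi_m=\sum_{a=1}^mg_a\phi_{m-a}. \]
So $\phi$ is the unique series with constant term $1$ such that $\phi(qt)=g(t)\phi(t)$. The series for $gg'$ is therefore the product of the series for $g$ and $g'$. Comparing coefficients gives the lemma.
\end{proof}

\begin{proof}[Proof of the formulas in Theorems~\ref{thm-main}(1) and~\ref{thm-jantzen}(2)]
From $[a+b]=[a]+q^a[b]$ we see that $\ell\mid[a]$ if and only if $e\mid a$. Hence $\nu([a]!)$ depends only on $\lfloor a/e\rfloor$, and
\[ \sum_{a\geq0}v^{\nu([a]!)}t^a=gg',\quad\text{where}\quad g=\sum_{b\geq0}v^{\nu([eb]!)}t^{eb},\quad g'=1+t+\dots+t^{e-1}. \]
Let $V\subseteq U$ and $m=\dim U/V$. Theorem~\ref{thm-jantzen}(1) says that
\[ \Phi_m(gg')=\sum_j\dim(\gr^j\Delta_V)^U\,v^j,\qquad\Phi_m(g')=\dim L_V^U. \]
Lemma~\ref{lem-product} then becomes
\[ \sum_j\dim(\gr^j\Delta_V)^U\,v^j=\sum_{V\subseteq W\subseteq U}\Phi_{\dim W/V}(g)\,\dim L_W^U. \]
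The matrix $(\dim L_W^U)$ is unitriangular, so for $V\subseteq W$ we conclude that
\[ \sum_j[\gr^j\Delta_V:L_W]\,v^j=\Phi_{\dim W/V}(g). \]

Only compositions with all parts divisible by $e$ contribute to the right-hand side. It therefore vanishes unless $\dim W/V=ei$ for some $i$. In that case it is a sum over $\alpha=e\beta$ with $\beta\models i$, and $c_{e\beta}(q)=h_i\,c_\beta(q^e)$.

We have $q^e\equiv1$ modulo $\ell$, and also modulo $8$ if $\ell=2$. Lifting the exponent gives $\nu([eb]/[e])=\nu(b)$ for $b\geq1$. Thus $\nu([e\beta]!)=i\nu([e])+\nu(\beta!)$, which proves the formula in Theorem~\ref{thm-jantzen}(2). Setting $v=1$ and applying~\eqref{eq-total} with $q^e$ in place of $q$ gives Theorem~\ref{thm-main}(1).
\end{proof}

\subsection{Loewy layers}

\begin{lemma}\label{lem-injective}
Every non-zero map $\Delta_W\to\Delta_V$ is injective.
\end{lemma}

\begin{proof}
Such a map is right multiplication $A1_W\to A1_V$ by a non-zero element of $1_WA1_V$. So it suffices to show that for $V\subseteq W\subseteq U$, the multiplication map
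\[ 1_UA1_W\otimes_k1_WA1_V\to1_UA1_V \]
is injective. Choose coordinates on $U/V$ so that $W/V$ is spanned by the last basis vectors. Each of the three spaces then has a basis $\{uF\}$ as in Section~\ref{sec-smith}. The map sends $u_1F\otimes u_2F$ to $\operatorname{diag}(u_1,u_2)F$, so it takes distinct basis vectors to distinct basis vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2) and (3)]
We show by induction on $i$, for all $V$ at once, that the $i$th radical layer of $\Delta_V$ has only composition factors of level $i$ over $V$. This is clear for $i=0$. By Theorem~\ref{thm-bgg}, $\rad\Delta_V$ is a quotient of $B_1$. So the $i$th radical layer of $\Delta_V$ is a quotient of the $(i-1)$st radical layer of $B_1$. Since $B_1$ is a sum of standard modules of level $1$ over $V$, the induction hypothesis gives the claim. This proves the first statement of (2).

For the socle series, let $0\leq j\leq\lfloor(n-\dim V)/e\rfloor$ and $X=\Delta_V/\rad^{j+1}\Delta_V$. We must show that every simple submodule of $X$ has level $j$. Suppose instead that $L_W\subseteq X$ has level $i<j$. The projection $\Delta_V^U\to X^U$ is bijective whenever $\dim U<\dim V+e(j+1)$. A non-zero vector of $L_W^W$ therefore lifts to a vector of $\Delta_V^W$ killed by the $y$'s. By Lemma~\ref{lem-injective}, this vector defines an embedding $\Delta_W\to\Delta_V$.

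Since $i<j$, there is a subspace $U$ of level $1$ over $W$, and the composite $\Delta_W\to X$ is injective on the $U$-weight space. But this composite factors through $L_W$, and $(\rad\Delta_W)^U\neq0$ by part (1). This contradiction completes the proof of (2).

For (3), the inequality $\dim\Hom_S(\Delta_W,\Delta_V)\leq[\Delta_V:L_W]$ holds because $\Delta_W$ is a quotient of the projective cover of $L_W$. If $W$ has level $i$ over $V$, then by (2) the space $(\rad^i\Delta_V)^W$ has dimension $[\Delta_V:L_W]$ and is killed by the $y$'s. This gives the opposite inequality.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-jantzen}(2)]
Let $X=\gr^j\Delta_V$. The radical series of $\Delta_V$ induces a filtration $X=X_0\supseteq X_1\supseteq\cdots$ in which $X_i/X_{i+1}$ is semisimple of level $i$. Since $X$ is self-dual, it has a submodule $X_i'$ isomorphic to the dual of $X/X_i$. The modules $X_i$ and $X_i'$ have complementary dimensions and no common composition factor, so $X=X_i\oplus X_i'$. Thus the filtration splits and $X$ is semisimple.
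\end{proof}

\begin{example}
\begin{enumerate}
\item Suppose that $e=3$. The decomposition numbers in codimensions $3$ and $6$ are
\[ (q-1)(q^2-1)\quad\text{and}\quad q^3(q-1)(q^2-1)(q^4-1)(q^5-1). \]
The weight spaces of a simple module in codimensions $0,\dots,4$ have dimensions $1$, $1$, $q$, $q^2+q-1$ and $q^4+q^2-1$.
\item If $n-\dim V<e\ell$, then $\nu(\beta!)=0$ for every $\beta$ that occurs. The Jantzen filtration of $\Delta_V$ is then its radical series, up to repetitions. If $n-\dim V\geq e\ell$, the two differ, because the factors of level $\ell$ are spread over two Jantzen layers.
\end{enumerate}
\end{example}

%%%%%%%%%%%%%%%%%%%
\section{Ringel self-duality}\label{sec-ringel}
%%%%%%%%%%%%%%%%%%%

To prove Theorem~\ref{thm-ringel}, we describe $\modD$ in terms of each of two differential graded (dg) algebras, and then observe that these algebras are opposite to one another. The constructions are modelled on the quantum de Rham complexes and Weyl algebras of a Hecke symmetry~\cite{WZ,GZ}.

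\subsection{Two presentations}
Let $E$ be the $R$-bimodule with basis the pairs $(W\gtrdot V)$. Its tensor powers over $R$ have bases given by flags. Define a bimodule endomorphism $\Sigma$ of $E^{\otimes2}$ by
\[ \Sigma(W\gtrdot V'\gtrdot U)=\sum_{U\lessdot V\lessdot W}(W\gtrdot V\gtrdot U), \]
and put $\Psi^+=q-\Sigma$ and $\Psi^-=q^{-1}(1-\Sigma)$. For fixed $W$ and $U$, these operators have matrix entries
\[ \Psi^+_{VV'}=q\delta_{VV'}-1,\qquad\Psi^-_{VV'}=q^{-1}(\delta_{VV'}-1). \]
From $\Sigma^2=(q+1)\Sigma$ we get
\begin{equation}\label{eq-psi}
\Psi^+\Psi^-=1,\qquad(1+\Psi^\pm)\Sigma=\Sigma(1+\Psi^\pm)=0.
\end{equation}
In the notation of Section~\ref{sec-smith}, $\Psi^-=-q^{-1}\tau_s$. So both $\Psi^-$ and its inverse $\Psi^+$ satisfy the braid relation $\Psi_1\Psi_2\Psi_1=\Psi_2\Psi_1\Psi_2$ on $E^{\otimes3}$. Here the subscript $1$ refers to the first two tensor factors, and the subscript $2$ to the last two.

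Let $S_\pm$ be defined by the same quiver as $S$, with the relations (FS) and
\begin{equation}\label{eq-weyl}
y_{VW}x_{WV'}=\delta_{VV'}1_V+\Psi^\pm_{VV'}\sum_{U\lessdot V,V'}x_{VU}y_{UV'}\qquad(V,V'\lessdot W).
\end{equation}

\begin{lemma}\label{lem-presentations}
There are isomorphisms $S_\pm\to S$ that fix every $1_V$ and every $x_{WV}$.
\end{lemma}

\begin{proof}
For $S_-$, send $y_{VW}$ to $q^{-\dim V}y_{VW}$. This turns~\eqref{eq-weyl} into ($\wedge$) and preserves (FS).

For $S_+$, consider the element
\[ K=\sum_V\Big(q^{\dim V}1_V-(q-1)\sum_{U\lessdot V}x_{VU}y_{UV}\Big)\in S. \]
Let $d$ be the sum of all the $x$'s and $\partial$ the sum of all the $y$'s, so that $d^2=\partial^2=0$ by (FS). Two distinct subspaces of equal dimension have a common cover if and only if they have a common hyperplane. By ($\wedge$), it follows that $1_V(\partial d+d\partial)1_{V'}=0$ for $V\neq V'$. Since $V$ has $[n-\dim V]$ covers,
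\[ 1_V(\partial d+d\partial)1_V=q^{\dim V}[n-\dim V]\,1_V+\sum_{U\lessdot V}x_{VU}y_{UV}. \]
Therefore $K=q^n-(q-1)(\partial d+d\partial)$. So $K$ commutes with $d$, $\partial$ and the $1_V$. These elements generate $S$, and hence $K$ is central. It acts on $\Delta_V$, and so on $L_V$, by $q^{\dim V}\neq0$. Thus $K$ is invertible.

Put $y^+_{VW}=K^{-1}y_{VW}$. Multiplying the definition of $K1_V$ by $K^{-1}$ gives
\begin{equation}\label{eq-K}
y^+_{VW}x_{WV}=q^{\dim V}K^{-1}1_V=1_V+(q-1)\sum_{U\lessdot V}x_{VU}y^+_{UV},
\end{equation}
where the second equality holds for every subspace $V$. This is~\eqref{eq-weyl} for $\Psi^+$ when $V=V'$. The case $V\neq V'$ and the relations (FS) hold because $K$ is central. We obtain a homomorphism $S_+\to S$ with $y\mapsto y^+$.

By~\eqref{eq-K}, its image contains $K^{-1}$. It then contains $K$, which is a polynomial in $K^{-1}$, and so the map is surjective. Finally, \eqref{eq-weyl} lets us move all $y$'s to the right in any word in $S_+$. Hence $\dim S_+\leq\dim A\otimes_RA^-=\dim S$, and the map is bijective.
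\end{proof}

\subsection{Differential forms}
Let $E_x$ and $E_\xi$ be copies of $E$, with bases $x_{WV}$ in degree $0$ and $\xi_{WV}$ in degree $1$. For $f\in E^{\otimes2}$, write $xx(f)$, $x\xi(f)$, $\xi x(f)$ and $\xi\xi(f)$ for the corresponding elements of $E_x\otimes_RE_x$, $E_x\otimes_RE_\xi$, and so on. Let $\Omega_\pm$ be the quotient of the tensor algebra $\mathsf T_R(E_x\oplus E_\xi)$ by the relations
\[ xx(\im\Sigma)=0,\qquad\xi\xi(\ker\Sigma)=0,\qquad x\xi(f)=\xi x(\Psi^\pm f)\quad(f\in E^{\otimes2}). \]
The first relation alone defines $A$. Let $\Lambda$ be the quotient of $\mathsf T_R(E_\xi)$ by the second, which says that $\xi_{WV}\xi_{VU}$ does not depend on $V$. Thus $\Lambda^1=E_\xi$, and $\Lambda^2$ has one basis vector $\xi_{WU}$ for each pair $U\subset W$ with $\dim W/U=2$.

\begin{lemma}\label{lem-pbw}
Multiplication $\Lambda\otimes_RA\to\Omega_\pm$ is bijective. The rules $D1_V=0$, $Dx_{WV}=\xi_{WV}$ and $D\xi_{WV}=0$ make $\Omega_\pm$ a dg algebra.
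\end{lemma}

\begin{proof}
Write $\Psi=\Psi^\pm$. First impose only the third relation. The rewriting rule $x\xi\to\xi x$ has no overlaps, so the resulting algebra is $\mathsf T_R(E_\xi)\otimes_R\mathsf T_R(E_x)$ as a bimodule. In this algebra, the rewriting $xx\xi\to\xi xx$ acts on $E^{\otimes3}$ by $\Psi_1\Psi_2$, and the rewriting $x\xi\xi\to\xi\xi x$ acts by $\Psi_2\Psi_1$. Since $\Sigma$ is a linear combination of $1$ and $\Psi$, the braid relation gives
\[ \Psi_1\Psi_2\Sigma_1=\Sigma_2\Psi_1\Psi_2,\qquad\Sigma_1\Psi_2\Psi_1=\Psi_2\Psi_1\Sigma_2. \]
So the first rewriting takes $\im\Sigma_1$ into $\im\Sigma_2$, and the second takes $\ker\Sigma_2$ into $\ker\Sigma_1$. Let $I_x$ and $I_\xi$ be the ideals defining $A$ and $\Lambda$. It follows that $I_xE_\xi\subseteq E_\xi I_x$ and $E_xI_\xi\subseteq I_\xi E_x$. Hence $I_\xi\otimes_R\mathsf T_R(E_x)+\mathsf T_R(E_\xi)\otimes_RI_x$ is a two-sided ideal, which proves the first statement.

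The rules for $D$ define a graded derivation of $\mathsf T_R(E_x\oplus E_\xi)$ of square zero. It kills the second relation. Modulo the third relation, it sends $xx(\Sigma f)$ to $\xi x((1+\Psi)\Sigma f)$. It sends $x\xi(f)-\xi x(\Psi f)$ to $\xi\xi((1+\Psi)f)$. Both images vanish in $\Omega_\pm$ by~\eqref{eq-psi}.
\end{proof}

For $\Omega=\Omega_\pm$, let $\cP(\Omega)$ be the category of left dg $\Omega$-modules that are isomorphic, as graded modules, to finite direct sums of the $\Omega1_V$ without shifts. Morphisms are the $\Omega$-linear chain maps of degree zero. Every short exact sequence in $\cP(\Omega)$ splits as a sequence of graded modules.

\begin{proposition}\label{prop-connections}
For either sign there is an equivalence of exact categories $\cP(\Omega_\pm)\simeq\modD$ that sends $\Omega_\pm1_V$ to $\Delta_V$.
\end{proposition}

\begin{proof}
We first note that an $S$-module $X$ has a standard filtration if and only if it is projective over $A$. One direction follows from $\Delta_V\cong A1_V$. For the other, write $X\neq0$ as a sum of modules $A1_W$, and let $V$ be a weight of $X$ of least dimension. The $y$'s kill $X^V$, so there is an $S$-map $\Delta_V\otimes X^V\to X$. It is an isomorphism onto the sum of the summands $A1_V$. The quotient is again projective over $A$, and we conclude by induction.

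Now let $\Omega=\Omega_\pm$. An object of $\cP(\Omega)$ has the form $\Omega\otimes_AX$, where its degree zero part $X$ is a projective $A$-module. Its differential is determined by a linear map $D:X\to\Omega^1\otimes_AX$ such that
\begin{equation}\label{eq-leibniz}
D(az)=Da\otimes z+a\,Dz\qquad(a\in A,\ z\in X).
\end{equation}
Conversely, any such map extends to $\Omega\otimes_AX$ by the graded Leibniz rule. The square of the extension is $\Omega$-linear, so it vanishes as soon as it vanishes on $X$.

By Lemma~\ref{lem-pbw}, $\Omega^j\otimes_AX=\Lambda^j\otimes_RX$. Condition~\eqref{eq-leibniz} for $a\in R$ says that
\[ Dz=\sum_{V\lessdot W}\xi_{WV}\otimes y_{VW}z\qquad(z\in X^W) \]
for unique linear maps $y_{VW}:X^W\to X^V$. For $a=x_{WV'}$ and $z\in X^{V'}$, the right-hand side of~\eqref{eq-leibniz} is
\[ \xi_{WV'}\otimes z+\sum_{U\lessdot V'}\ \sum_{U\lessdot V\lessdot W}\Psi^\pm_{VV'}\,\xi_{WV}\otimes x_{VU}y_{UV'}z. \]
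Comparing coefficients of $\xi_{WV}$ shows that~\eqref{eq-leibniz} is equivalent to~\eqref{eq-weyl}. Finally, for $z\in X^W$,
\[ D^2z=-\sum_{U}\xi_{WU}\otimes\sum_{U\lessdot V\lessdot W}y_{UV}y_{VW}z. \]
So $D^2=0$ is equivalent to (FS) for the $y$'s.

A morphism in $\cP(\Omega)$ is likewise the same as an $A$-linear map in degree zero that commutes with the $y$'s. A sequence is exact if and only if it is exact in degree zero. Thus $\cP(\Omega_\pm)$ is equivalent to the exact category of $S_\pm$-modules that are projective over $A$. By Lemma~\ref{lem-presentations} and the first paragraph, this is $\modD$. The image of $\Omega1_V$ has a standard filtration and restricts to $A1_V$, so it is $\Delta_V$.
\end{proof}

\subsection{The duality}

\begin{lemma}\label{lem-opposite}
The graded opposite of $\Omega_-$ is isomorphic to $\Omega_+$ as a dg algebra, via
\[ 1_V\mapsto1_{V^\perp},\qquad x_{WV}\mapsto x_{V^\perp W^\perp},\qquad\xi_{WV}\mapsto\xi_{V^\perp W^\perp}. \]
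\end{lemma}

\begin{proof}
The involution $(W\gtrdot V\gtrdot U)\mapsto(U^\perp\gtrdot V^\perp\gtrdot W^\perp)$ of $E^{\otimes2}$ commutes with $\Sigma$. So the first two relations are preserved; the sign in the graded opposite only multiplies the second by $-1$. Reversing products turns the relations $x\xi(f)=\xi x(\Psi^-f)$ into the relations $\xi x(f)=x\xi(\Psi^-f)$. Since $\Psi^+\Psi^-=1$, these are the relations $x\xi(f)=\xi x(\Psi^+f)$ of $\Omega_+$. The differentials agree on generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ringel}]
The objects of $\cP(\Omega_-)$ are finitely generated and projective as graded modules. So $\Hom_{\Omega_-}(-,\Omega_-)$ is a contravariant equivalence from $\cP(\Omega_-)$ to the analogous category of right dg modules. It sends $\Omega_-1_V$ to $1_V\Omega_-$. Both it and its inverse are exact, because exact sequences split over the underlying graded algebra. Lemma~\ref{lem-opposite} identifies the target with $\cP(\Omega_+)$, and $1_V\Omega_-$ with $\Omega_+1_{V^\perp}$. Applying Proposition~\ref{prop-connections} for both signs gives $\DD$.

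Recall from~\cite{Ringel} that $X\in\modD$ is tilting if and only if $\Ext^1_S(\Delta_W,X)=0$ for all $W$. Let $P_U$ be the projective cover of $L_U$. The inverse of $\DD$ takes a short exact sequence $0\to\DD P_U\to X\to\Delta_W\to0$ to one ending in $P_U$, which splits. So $\DD P_U$ is an indecomposable tilting module. Its standard factors are $\Delta_{U^\perp}$, once, and modules $\Delta_W$ with $W\supsetneq U^\perp$. Therefore $\DD P_U\cong T_{U^\perp}$.

It follows that $\DD S$ is a full tilting module, and
\[ \End_S(\DD S)\cong\End_S(S)^{\mathrm{op}}\cong S\cong S^{\mathrm{op}}. \]
The induced bijection of weights is $V\mapsto V^\perp$, which reverses the order. So $S$ is its own Ringel dual as a quasi-hereditary algebra. Finally, Brauer--Humphreys reciprocity and Theorem~\ref{thm-main}(1) give
\[ (T_V:\Delta_W)=(P_{V^\perp}:\Delta_{W^\perp})=[\Delta_{W^\perp}:L_{V^\perp}]=[\Delta_V:L_W].\qedhere \]
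\end{proof}

\begin{remark}
The hypothesis $\ell\neq p$ is needed in Theorem~\ref{thm-ringel} when $n\geq2$. If $\ell=p$, then by~\cite[Corollary 4.9]{Mau} the module $\Delta_0$ is simple, and hence tilting. On the other hand, $L_{\FM_q^n}$ occurs in $\Delta_V$ for every hyperplane $V$, so $\Delta_{\FM_q^n}$ is not projective. No duality $\DD$ can then exist.
\end{remark}

\begin{remark}
Theorems~\ref{thm-main} and~\ref{thm-bgg} suggest that the basic algebra of $S$ has a Koszul grading. We have not constructed such a grading, and we leave this as a question.
\end{remark}

\begin{thebibliography}{BDK01}

\bibitem[And26]{Andrews} S.~Andrews, \emph{An explicit basis for the unipotent Specht modules of $GL_n(\FM_q)$}, arXiv:2611.10813.

\bibitem[BDK01]{BDK} J.~Brundan, R.~Dipper and A.~Kleshchev, \emph{Quantum linear groups and representations of $GL_n(\FM_q)$}, Mem. Amer. Math. Soc. \textbf{149} (2001), no.~706.

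\bibitem[BM17]{BM} T.~Braden and C.~Mautner, \emph{Matroidal Schur algebras}, J. Algebraic Combin. \textbf{46} (2017); arXiv:1609.04507.

\bibitem[BM19]{BMgeom} T.~Braden and C.~Mautner, \emph{Ringel duality for perverse sheaves on hypertoric varieties}, Adv. Math. \textbf{344} (2019); arXiv:1709.03004.

\bibitem[BV97]{BV} T.~Brylawski and A.~Varchenko, \emph{The determinant formula for a matroid bilinear form}, Adv. Math. \textbf{129} (1997).

\bibitem[CPS93]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Abstract Kazhdan--Lusztig theories}, T\^ohoku Math. J. \textbf{45} (1993).

\bibitem[Don93]{Donkin} S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993).

\bibitem[Gec17]{Geck} M.~Geck, \emph{On the $\ell$-modular composition factors of the Steinberg representation}, arXiv:1504.04157.

\bibitem[Gow03]{Gow} R.~Gow, \emph{The Steinberg lattice of a finite Chevalley group and its modular reduction}, J. London Math. Soc. \textbf{67} (2003).

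\bibitem[GZ95]{GZ} A.~Giaquinto and J.~J.~Zhang, \emph{Quantum Weyl algebras}, J. Algebra \textbf{176} (1995); arXiv:hep-th/9310196.

\bibitem[Jam84]{James} G.~D.~James, \emph{Representations of general linear groups}, London Math. Soc. Lecture Note Ser. \textbf{94}, Cambridge Univ. Press, 1984.

\bibitem[Mau26]{Mau} C.~Mautner, \emph{Flag space, matroidal Schur algebras and the Steinberg representation}, arXiv:2607.20779.

\bibitem[Rin91]{Ringel} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991).

\bibitem[Soe98]{Soergel} W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory \textbf{2} (1998).

\bibitem[SS11]{SS} J.~Siemons and D.~Smith, \emph{Incidence homology of finite projective spaces}, arXiv:1110.5031.

\bibitem[Sze08]{Sze} F.~Szechtman, \emph{Steinberg lattice of the general linear group and its modular reduction}, arXiv:0812.2232.

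\bibitem[WZ90]{WZ} J.~Wess and B.~Zumino, \emph{Covariant differential calculus on the quantum hyperplane}, Nuclear Phys. B Proc. Suppl. \textbf{18B} (1990).

\end{thebibliography}

\end{document}
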